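# A short proof of the Lemmens–Seidel conjecture for base sizes 3 and 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Lin and Yu's bounds for equiangular lines with angle $\arccos(1/5)$ and base size 3 or 5. For base size 5, one norm computation shows that the sizes of any two nonempty $(5,2)$ pillars have harmonic mean at most 27. This gives the bound 272, whose original proof has a gap, and also reproves Lemmens and Seidel's theorem for base size 6. For base size 3, we show that there are at most $r+3$ lines in $\mathbb R^r$, whatever the angle.

## 1. Introduction

Let $X$ be a set of $n$ vectors of equal length in $\mathbb R^r$ that span equiangular lines with angle $\arccos\alpha$, where $0<\alpha<1$. Call two vectors *adjacent* if their inner product is negative. We may *switch* any vector, that is, replace it by its negative. The *base size* $K$ is the largest size of a clique that can be obtained by switching. If $\alpha=1/5$, then $K\le6$.

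Given a clique $p_1,\dots,p_5$, switch every other vector so that it has positive inner product with at most two of the $p_i$. A *$(5,j)$ pillar* consists of those other vectors for which $\{i:\langle x,p_i\rangle>0\}$ is a prescribed $j$-element set.

**Theorem.**

**(a)** *If $K\le3$, then $n\le r+3$, for every $\alpha$.*

**(b)** *Let $\alpha=1/5$ and $K=5$, and fix any 5-clique. If at least two $(5,2)$ pillars are nonempty, then $n\le272$. Otherwise $n\le(4r+10)/3$.*

**(c)** *If $\alpha=1/5$ and $K=6$, then $n\le\max\{276,\,3(r-1)/2\}$.*

Lemmens and Seidel [1] conjectured that, for $\alpha=1/5$,
$$n\le\max\{276,\lfloor3(r-1)/2\rfloor\}.\tag{LS}$$
The theorem gives (LS) for every $K\ne4$. Indeed, $r+3$ and $(4r+10)/3$ are at most $276$ for $r\le185$, and at most $3(r-1)/2$ for $r\ge29$.

### Previous results

Lemmens and Seidel proved (c) and announced the cases $K=2,3,5$ of (LS) without proof. The cases $K=3,5$ are the main result of Lin and Yu [2, Theorems 4.3 and 4.6], who built on King and Tang [3].

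- For $K=3$, Lin and Yu proved $n\le\max\{165,r+6\}$ with a computer enumeration.
- For $K=5$, they stated (b) with $4r/3+12$ in place of $(4r+10)/3$. Their argument uses the analysis of base size 6 in [1], the uniqueness of the regular two-graph on 276 points, and Smith's classification of graphs with largest eigenvalue at most 2.

Cao, Koolen, Lin and Yu [4] proved (LS) for $K=3,4$ without a computer, using forbidden subgraphs. Yoshino [5] found a gap in the proof of the bound 272. He proved $n\le\max\{276,\,4r/3+12\}$ for $K=5$, using the pillar theorems of [1], Smith's classification, and an analysis of Gram matrices involving three or four pillars.

The simplest previous proof of (LS) that I know is due to Ge and Liu [6], and it treats all base sizes at once. It derives a degree bound from Balla's matrix projection inequality [7], then applies eigenvalue multiplicity estimates that use interlacing and nodal domains. It does not give Lin and Yu's smaller bounds for $K=3,5$.

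### What is new

Parts (a) and (b) imply both theorems of Lin and Yu with their stated constants, and improve two of the three bounds. As far as I know, the bound 272 has had no complete proof until now. The proofs below use no computer, no classification theorem and no result from the papers above. Base size 4 is not part of these two theorems and is not treated here.

The main new step is Lemma 2. It applies the identity behind Gerzon's absolute bound [1] and Balla's method [7] to the difference of two pillar averages. Pillars come from [1], and the auxiliary vector $p_6$ is used as in [2, 3].

Part (a) replaces pillars by two known facts, both proved here in the form needed. One is the structure of graphs with no triangle and no induced $2K_2$ (see [8], and [9] for a hypergraph version). The other is that, when such a graph is bipartite, its nonzero eigenvalues are simple (see [10]).

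## 2. Base sizes 5 and 6

Scale $X$ so that its vectors have squared length 5 and mutual inner products $\pm1$. Fix a clique $p_1,\dots,p_5$. Its Gram matrix $6I-J$ is nonsingular, so its span $\Gamma$ has dimension 5. Put
$$p_6=-(p_1+\dots+p_5).$$
Then $\|p_6\|^2=5$ and $\langle p_6,p_i\rangle=-1$ for $i\le5$. If $K=6$, choose $p_1,\dots,p_5$ inside a 6-clique. The sum of a 6-clique has squared length $30-30=0$, so its sixth member is $p_6$.

A vector $x$ in a $(5,j)$ pillar has $\langle x,p_6\rangle=5-2j$. The case $j=0$ forces $x=p_6$, which lies in $X$ exactly when $K=6$. The case $j=1$ cannot occur if $p_6\in X$. In general, if $m$ vectors have $j=1$ and their sum is $s$, then
$$9m^2=\langle s,p_6\rangle^2\le5\|s\|^2\le5(m^2+4m),$$
so $m\le5$. Thus the number of vectors outside the $(5,2)$ pillars is
$$\text{at most }10\text{ if }K=5,\qquad\text{exactly }6\text{ if }K=6.\tag{1}$$

From now on, *pillar* means one of the ten $(5,2)$ pillars. For each pillar $P$ there is a 3-element set $T\subset\{1,\dots,6\}$, containing 6, such that every $x\in P$ has $\langle x,p_i\rangle=1$ for $i\in T$ and $\langle x,p_i\rangle=-1$ for $i\notin T$. A triangle in $P$ forms a 6-clique with the three $p_i$ for which $i\notin T$. So **if $K=5$, no pillar contains a triangle.**

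Define the *foot* of $P$ by
$$h=\tfrac13\sum_{i\in T}p_i.$$
It has the same inner products with the $p_i$ as every $x\in P$, so it is the orthogonal projection of each such $x$ onto $\Gamma$. The feet belonging to $T$ and $T'$ have inner product $(2|T\cap T'|-3)/3$. Hence feet are unit vectors, and the feet of distinct pillars have inner product $\pm1/3$.

For $x\in P$, write $\bar x=x-h\in\Gamma^\perp$. For $x,x'\in P$ we have
$$\langle\bar x,\bar x'\rangle=\langle x,x'\rangle-1=\begin{cases}4&\text{if }x=x',\\-2&\text{if }x,x'\text{ are adjacent},\\0&\text{otherwise.}\end{cases}\tag{2}$$

**Lemma 1 (one pillar).** *Every pillar $P$ has $|P|\le\frac32(r-5)$. If $P$ has no triangle, then $|P|\le\frac43(r-5)$.*

*Proof.* This is the usual Perron–Frobenius argument. Suppose that $\sum c_x\bar x=0$, where $x$ runs over a connected component of $P$. By (2),
$$\Big\|\sum|c_x|\bar x\Big\|^2\le\Big\|\sum c_x\bar x\Big\|^2=0.$$
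If $c_u=0$, taking the inner product of $\sum|c_x|\bar x=0$ with $\bar u$ shows that $c$ vanishes on the neighbours of $u$. By connectivity, $c=0$. So the vectors $\bar x$ of a component with $m$ vertices have rank at least $m-1$.

Paths with 1, 2 and 3 vertices have Gram determinants 4, 12 and 32. A component of rank $m-1$ is therefore a triangle or has $m\ge4$. Different components span orthogonal subspaces of $\Gamma^\perp$. Hence $r-5\ge\frac23|P|$, and $r-5\ge\frac34|P|$ if there is no triangle. ∎

**Lemma 2 (two pillars).** *Let $P$ and $Q$ be distinct nonempty pillars, of sizes $a$ and $b$. Then:*

1. *$a\le45$;*
2. *$\dfrac1a+\dfrac1b\ge\dfrac2{27}$;*
3. *if $a=b=27$, then $P$ contains a triangle.*

*Proof.* Let $h$ and $k$ be the feet of $P$ and $Q$. Negating $Q$ and $k$ if necessary, assume that $\langle h,k\rangle=-1/3$. Then
$$\langle\bar x,\bar y\rangle=\pm1+\tfrac13\in\{\tfrac43,-\tfrac23\}\qquad(x\in P,\ y\in Q).\tag{3}$$

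*Part 1.* Fix $y\in Q$, and let $t$ be one of the two values in (3). Suppose that $m$ vectors $x\in P$ have $\langle\bar x,\bar y\rangle=t$. By (2), the sum of these $\bar x$ has squared length at most $4m$. Cauchy–Schwarz gives $m^2t^2\le16m$. Therefore $a\le9+36$.

*Part 2.* In the Frobenius inner product, $\langle xx^{\mathsf T},yy^{\mathsf T}\rangle=\langle x,y\rangle^2$, which is 25 if $x=y$ and 1 otherwise. So for any real coefficients,
$$\Big\|\sum_xc_x\,xx^{\mathsf T}\Big\|^2=24\sum_xc_x^2+\Big(\sum_xc_x\Big)^2.$$
Apply this to
$$D=\frac1a\sum_{x\in P}xx^{\mathsf T}-\frac1b\sum_{y\in Q}yy^{\mathsf T},$$
whose coefficients sum to zero. With respect to $\Gamma\oplus\Gamma^\perp$, the upper left block of $D$ is $hh^{\mathsf T}-kk^{\mathsf T}$. Hence
$$24\Big(\frac1a+\frac1b\Big)=\|D\|^2\ge\|hh^{\mathsf T}-kk^{\mathsf T}\|^2=2-\frac29=\frac{16}9,\tag{4}$$
as required.

*Part 3.* If $a=b=27$, equality holds in (4), so the other blocks of $D$ vanish. Thus $D\bar u=0$ for every $u\in P$, that is,
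$$\sum_{x\in P}\langle\bar u,\bar x\rangle\,x=\sum_{y\in Q}\langle\bar u,\bar y\rangle\,y.\tag{5}$$
Project (5) onto $\Gamma$. Since $h$ and $k$ are linearly independent,
$$\sum_{x\in P}\langle\bar u,\bar x\rangle=0\quad\text{and}\quad\sum_{y\in Q}\langle\bar u,\bar y\rangle=0\qquad(u\in P).\tag{6}$$
By (2), the first equation says that every vertex of $P$ has two neighbours in $P$. Choose an edge $uv$ of $P$, and let $\ell$ be the number of common neighbours of $u$ and $v$ in $P$. Take the inner product of (5) with $\bar v$, and use (2), (6) and (3) in turn:
$$
\begin{aligned}
-16+4\ell&=\sum_{y\in Q}\langle\bar u,\bar y\rangle\langle\bar v,\bar y\rangle\\
&=\sum_{y\in Q}\Big(\langle\bar u,\bar y\rangle+\tfrac23\Big)\Big(\langle\bar v,\bar y\rangle+\tfrac23\Big)-27\cdot\tfrac49\ \ge\ -12.
\end{aligned}
$$
Thus $\ell\ge1$, and $uv$ lies in a triangle. ∎

**Proof of (b) and (c).** Suppose that at most one pillar is nonempty. By (1) and Lemma 1,
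$$n\le10+\tfrac43(r-5)=\tfrac{4r+10}3\quad\text{if }K=5,$$
$$n\le6+\tfrac32(r-5)=\tfrac{3(r-1)}2\quad\text{if }K=6.$$

Otherwise, let $a\ge b\ge1$ be the two largest pillar sizes. The ten pillars contain at most $a+9b$ vectors. Parts 1 and 2 of Lemma 2 give $b\le27$ and the following bounds.

| $b$ | $\le24$ | $25$ | $26$ | $27$ |
|---|---|---|---|---|
| $a$ is at most | 45 | 29 | 28 | 27 |
| $a+9b$ is at most | 261 | 254 | 262 | 270 |

If $K=6$, then (1) gives $n\le6+270=276$. If $K=5$, part 3 of Lemma 2 excludes the last column, so $n\le10+262=272$. ∎

## 3. Base size at most 3

**Proof of (a).** Use unit vectors. Fix $p\in X$, and switch the other vectors so that all are adjacent to $p$. Let $H$ be the graph on $X\setminus\{p\}$.

The graph $H$ has no triangle, since a triangle together with $p$ would be a 4-clique. It has no induced $2K_2$ (two disjoint edges with no edge between them), since switching both ends of one edge would give a 4-clique.

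The linear dependencies $\sum_{x\ne p}c_xx=0$ form a space of dimension at least $n-1-r$. Taking the inner product with $p$ gives $\sum c_x=0$. Taking the inner product with a vertex $x$ of $H$ then gives
$$\theta c_x=\sum_{y\sim x}c_y,\qquad\theta=\frac{1-\alpha}{2\alpha}\ne0,\tag{7}$$
where $\sim$ denotes adjacency in $H$. It suffices to find at most two linear conditions that force a solution of (7) to vanish.

**Case 1: $H$ is bipartite, with parts $U$ and $W$.** Impose the condition $\sum_{w\in W}c_w=0$, and suppose that the support $S$ of $c$ is nonempty. By (7), each vertex of $S$ has a neighbour in $S$. In particular, $S\cap U\ne\emptyset$.

The neighbourhoods of the vertices of $U$ are nested, since two incomparable ones would give an induced $2K_2$. So a vertex $u\in S\cap U$ with the largest neighbourhood is adjacent to all of $S\cap W$. Then $\theta c_u=\sum_{w\in W}c_w=0$, a contradiction.

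**Case 2: $H$ is not bipartite.** A shortest odd cycle is induced. It has length 5, since $H$ has no triangle and longer cycles contain an induced $2K_2$. Label its vertices $u_i$, $i\in\mathbb Z/5$, in order. Let $V_i$ be the set of vertices whose neighbours on the cycle are exactly $u_{i-1}$ and $u_{i+1}$. Thus $u_i\in V_i$.

- Every vertex $x$ with a neighbour on the cycle lies in some $V_i$. It cannot have two consecutive neighbours there. If $u_i$ were its only neighbour there, then $xu_i$ and $u_{i+2}u_{i+3}$ would form an induced $2K_2$.
- Every other vertex $x$ is isolated. A neighbour $y$ of $x$ would be nonadjacent to both ends of some edge of the cycle, and that edge would form an induced $2K_2$ with $xy$.
- If $j\ne i\pm1$, vertices $x\in V_i$ and $y\in V_j$ have a common neighbour on the cycle, so they are nonadjacent.
- Vertices $x\in V_i$ and $y\in V_{i+1}$ are adjacent. Otherwise $xu_{i-1}$ and $yu_{i+2}$ would form an induced $2K_2$.

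So each vertex of $V_i$ has neighbourhood $V_{i-1}\cup V_{i+1}$. By (7), $c$ vanishes on isolated vertices and has a constant value $\gamma_i$ on $V_i$, with
$$\theta\gamma_i=|V_{i-1}|\gamma_{i-1}+|V_{i+1}|\gamma_{i+1}.$$
The two conditions $\gamma_0=\gamma_1=0$ force $c=0$.

In both cases $n-1-r\le2$. ∎

The constant 3 cannot be lowered in a bound valid for all angles. The six diagonals of the icosahedron have $r=3$ and $\alpha=1/\sqrt5$. Their base size is at most 3, because the sum of a 4-clique of unit vectors would have squared length $4-12\alpha<0$.
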